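\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\dvol}{\,\mathrm{dvol}}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[The Minkowski inequality for the Horowitz--Myers geon]
{A direct proof of the Minkowski inequality for the Horowitz--Myers geon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using weighted normal flows, Alaee and Hung proved a sharp Minkowski inequality for toroidal graphs in the Horowitz--Myers geon of dimensions three and four. We obtain both of their theorems, with the equality case, by applying the divergence theorem to one explicit vector field on the graph. The argument extends the three dimensional theorem to all dimensions and allows the graph in the four dimensional theorem to lie arbitrarily close to the central torus.
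\end{abstract}
\maketitle

\section{Introduction}

Minkowski's inequality bounds the total mean curvature of a closed convex hypersurface $\Sigma\subset\mathbb{R}^n$ from below by its area:
\[
\int_\Sigma H\dvol_\gamma\geq (n-1)|\mathbb{S}^{n-1}|^{\frac1{n-1}}|\Sigma|^{\frac{n-2}{n-1}}.
\]
Here $\gamma$ is the induced metric and $H$ is the sum of the principal curvatures. Guan and Li \cite{GL} extended it to mean convex star-shaped hypersurfaces, and the recent preprints \cite{FM,LL} treat all embedded mean convex surfaces in $\mathbb{R}^3$. Versions weighted by a static potential are due to Brendle, Hung and Wang \cite{BHW} in the Anti-de Sitter--Schwarzschild space, to Wei \cite{Wei} in the Schwarzschild space, and to McCormick \cite{Mc} in asymptotically flat static manifolds. These weighted versions all rely on inverse mean curvature flow.

The \emph{Horowitz--Myers geon} $(M^n,g,\phi)$, $n\geq3$, is a static manifold whose conformal infinity is a flat torus \cite{HM}. Its metric and static potential are
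\begin{equation}\label{geon}
g=ds^2+\dot\phi^2d\xi^2+\phi^2\sum_{i=3}^n(d\theta^i)^2,\qquad \phi=\cosh^{2/n}\Big(\frac{ns}{2}\Big),
\end{equation}
where $s\geq0$ and $\dot\phi=d\phi/ds$. The coordinates $\xi$ and $\theta^i$ on $T^{n-1}$ have periods $4\pi/n$ and $a_i$, and the $\xi$ circles collapse at the central torus $\{s=0\}=\{\phi=1\}$. The mass of the geon is
\begin{equation}\label{mass}
m=-\frac{4\pi}{n}\prod_{i=3}^na_i=-|T^{n-1}|.
\end{equation}
Horowitz and Myers conjectured that it minimizes mass among metrics with the same conformal infinity and scalar curvature at least $-n(n-1)$. Brendle and Hung \cite{BH} proved a positive energy theorem of this kind for $3\leq n\leq7$.

Let $\Sigma=\{s=v(\xi,\theta^i)\}$ be a smooth graph over $T^{n-1}$ and let $\Omega=\{s\leq v\}$. Second fundamental forms are taken with respect to the outward normal. Alaee and Hung \cite{AH} introduced the quantity
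\begin{equation}\label{Q}
Q(\Sigma)=n(n-1)\int_\Omega\phi\dvol_g-\int_\Sigma\phi H\dvol_\gamma,
\end{equation}
for which the sharp Minkowski inequality reads
\begin{equation}\label{main}
Q(\Sigma)\leq\frac{nm}{2}.
\end{equation}
We give a short proof of the following two statements, which contain Theorems 1.1 and 1.2 of \cite{AH}.

\begin{theorem}\label{thm:1}
Let $n\geq3$ and let $\Sigma$ be a graph over $T^{n-1}$ with $\min_\Sigma\phi>1$. If its second fundamental form $\tilde h$ in the metric $\tilde g=\phi^2g$ is non-negative definite, then \eqref{main} holds, with equality exactly when $\Sigma$ is a coordinate torus $\{s=\mathrm{const}\}$.
\end{theorem}

\begin{theorem}\label{thm:2}
Let $n=4$ and let $\Sigma$ be a graph over $T^3$ which is invariant in the $\xi$ direction and has $\min_\Sigma\phi>1$. If its second fundamental form $\bar h$ in the metric $\bar g=(\phi\dot\phi)^2g$ is non-negative definite, then \eqref{main} holds, with equality exactly when $\Sigma$ is a coordinate torus.
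\end{theorem}

\begin{remark}
In \cite{AH}, Theorem \ref{thm:1} is proved for $n=3$, and Theorem \ref{thm:2} under the stronger assumption $\min_\Sigma\phi^4\geq1+2/\sqrt3$. The arXiv version of \cite{AH} prints the right side of \eqref{main} as $-nm/2$. This is a sign slip: coordinate tori have $Q=nm/2$ by Lemma \ref{lem:Q}, so the equality statement requires the constant in \eqref{main}. Since $m<0$, \eqref{main} also implies the inequality as printed.
\end{remark}

The proofs in \cite{AH} move $\Sigma$ by a weighted normal flow, one for each dimension. They require a monotonicity formula based on the Gauss--Bonnet theorem, long-time existence, and decay estimates up to second order to control the limit of $Q$. Our proof stays on $\Sigma$ and consists of one integration by parts, weighted by the angle between $\Sigma$ and the coordinate tori.

The closest earlier argument is that of Xia and Hung \cite[Section 3]{XH} in the three dimensional AdS-Melvin space, a charged version of the geon. For a graph depending on only one variable, they integrate by parts against the arctangent of the slope, that is, against the same angle. For general graphs they return to the flow. Our vector field extends their one-variable computation to arbitrary graphs. The extension produces a single extra curvature term, tangent to the level sets of the height, and the convexity assumptions control it. In a related spirit, Glaudo \cite{Gl} uses integration by parts to handle the cubic term in the total mean curvature of nearly spherical domains. We borrow the conformal metric $\phi^{-2}g$ from \cite{AH}, but use no result from these papers.

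Section \ref{sec:graphs} contains the integration by parts, which reduces \eqref{main} to a pointwise bound on the second fundamental form. Sections \ref{sec:3} and \ref{sec:4} check this bound for Theorems \ref{thm:1} and \ref{thm:2}, respectively. Two standard formulas are derived in the appendix.

\section{Geometry of graphs}\label{sec:graphs}

On $\{s>0\}$ we work in the conformal metric
\[
g'=\phi^{-2}g=dq^2+\Psi^2d\xi^2+\sum_{i=3}^n(d\theta^i)^2,\qquad dq=\frac{ds}{\phi},\qquad\Psi=\frac{\dot\phi}{\phi}=\tanh\frac{ns}{2}.
\]
We write $\langle\cdot,\cdot\rangle$ and $\nabla'$ for this metric and its connection, and set $E=\Psi^{-1}\partial_\xi$ and $k=\frac{d}{dq}\log\Psi>0$. From \eqref{geon},
\begin{equation}\label{ode}
\frac{d}{dq}\log\phi=\dot\phi,\qquad\phi^n\Psi^2=\phi^n-1,\qquad\phi^{n-1}k\Psi=\frac n2.
\end{equation}

Let $\Sigma$ be a graph with $\min_\Sigma\phi>1$. Denote by $\gamma'$, $\nu'$, $h'$ and $H'$ its induced metric, outward unit normal, second fundamental form and mean curvature in $g'$, so that $h'(Y,W)=\langle\nabla'_Y\nu',W\rangle$. Put
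\[
c=\langle\nu',\partial_q\rangle\in(0,1],\qquad Z=\partial_q-c\nu'.
\]
Thus $Z$ is the gradient of $q$ on $(\Sigma,\gamma')$, and $|Z|^2=1-c^2$. Restricting $\iota_{\partial_q}\mathrm{dvol}_{g'}$ to $\Sigma$ gives
\begin{equation}\label{area}
c\dvol_{\gamma'}=\Psi\,dx,\qquad dx=d\xi\,d\theta^3\cdots d\theta^n.
\end{equation}
We need two formulas from Appendix \ref{app}. The first is
\begin{equation}\label{conn}
\nabla'_Y\partial_q=k\langle Y,E\rangle E,\qquad\nabla'_EE=-k\,\partial_q.
\end{equation}
The second gives the second fundamental form of $\Sigma$ in a metric $\check g=e^{2\psi(q)}g'$:
\begin{equation}\label{conf}
\check h=e^\psi\Big(h'+c\,\frac{d\psi}{dq}\,\gamma'\Big).
\end{equation}

\begin{lemma}\label{lem:Q}
We have
\[
Q(\Sigma)=-\int_\Sigma\phi^{n-1}H'\dvol_{\gamma'},\qquad\frac{nm}{2}=-\int_\Sigma\phi^{n-1}kc\dvol_{\gamma'}.
\]
In particular, $Q(\Sigma)=nm/2$ if $\Sigma$ is a coordinate torus.
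\end{lemma}

\begin{proof}
Formula \eqref{conf} with $\psi=\log\phi$ gives $\phi H=H'+(n-1)c\dot\phi$, and $\mathrm{dvol}_\gamma=\phi^{n-1}\mathrm{dvol}_{\gamma'}$. Since $\mathrm{dvol}_g=\phi^{n-2}\dot\phi\,ds\,dx$, equations \eqref{ode} and \eqref{area} yield
\[
n\int_\Omega\phi\dvol_g=\int_{T^{n-1}}\big(\phi(v)^n-1\big)\,dx=\int_\Sigma\phi^{n-1}c\dot\phi\dvol_{\gamma'}.
\]
Substituting in \eqref{Q} proves the first identity. The second follows from $\phi^{n-1}kc\dvol_{\gamma'}=\frac n2\,dx$ and \eqref{mass}. On a coordinate torus $\nu'=\partial_q$, so $c=1$ and $H'=k$ by \eqref{conn}.
\end{proof}

At points where $Z\neq0$, define
\[
\sigma=H'-\frac{h'(Z,Z)}{|Z|^2}.
\]
This is the trace of $h'$ over the $(n-2)$-dimensional space $Z^\perp\subset T\Sigma$. The next lemma is the main step of the paper.

\begin{lemma}\label{lem:key}
Suppose that
\begin{equation}\label{hyp}
\sigma\geq-2(n-1)c\dot\phi\qquad\text{wherever }Z\neq0.
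\end{equation}
Then
\begin{equation}\label{deficit}
\frac{nm}{2}-Q(\Sigma)\geq(n-1)\int_\Sigma\phi^{n-1}\dot\phi\,(1-c)^2\dvol_{\gamma'}.
\end{equation}
Consequently \eqref{main} holds, with equality exactly when $\Sigma$ is a coordinate torus.
\end{lemma}

\begin{proof}
Write $c=\cos\alpha$ with $0\leq\alpha<\pi/2$, and let
\[
w(c)=\frac{\alpha}{\sin\alpha}=\int_0^1\frac{c\,dt}{c^2+(1-c^2)t^2},\qquad X=\phi^{n-1}w(c)Z.
\]
The integral shows that $w$ is smooth on $(0,1]$ with $w(1)=1$, so $X$ is a smooth vector field on $\Sigma$. Write $w_c=dw/dc$. From $\sin\alpha\leq\alpha\leq\tan\alpha$, and by differentiating $w\sqrt{1-c^2}=\arccos c$, we get
\begin{equation}\label{w}
cw\leq1\leq w,\qquad(1-c^2)w_c=cw-1.
\end{equation}

Let $b=\langle\nu',E\rangle$. Since $E$ and $\partial_q$ are orthonormal, $b^2\leq1-c^2$ and $\langle Z,E\rangle=-cb$. With $\Div$ denoting the divergence on $(\Sigma,\gamma')$, equations \eqref{conn} and \eqref{ode} give
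\[
\Div Z=k(1-b^2)-cH',\qquad Z(c)=h'(Z,Z)-kcb^2,\qquad Z(\log\phi)=\dot\phi(1-c^2).
\]
By the product rule,
\begin{equation}\label{identity}
\begin{split}
H'+\phi^{1-n}\Div X={}&\big[(1-cw)H'+w_c\,h'(Z,Z)\big]+(n-1)\dot\phi\,w(1-c^2)\\
&+k\big[w-(w+cw_c)b^2\big].
\end{split}
\end{equation}
We claim that
\begin{equation}\label{pointwise}
H'+\phi^{1-n}\Div X\geq kc+(n-1)\dot\phi\,(1-c)^2.
\end{equation}
Where $Z=0$, we have $c=w=1$ and $b=0$, so both sides equal $k$. Where $Z\neq0$, \eqref{w} shows that the first bracket in \eqref{identity} equals $(1-cw)\sigma$, and that the second equals
\[
w-(w-c)\frac{b^2}{1-c^2}\geq c.
\]
Using \eqref{hyp}, $1-cw\geq0$ and then $w\geq1$, we find
\begin{align*}
(1-cw)\sigma+(n-1)\dot\phi\,w(1-c^2)&\geq(n-1)\dot\phi\,\big[w(1+c^2)-2c\big]\\
&\geq(n-1)\dot\phi\,(1-c)^2.
\end{align*}
This proves \eqref{pointwise}.

Multiply \eqref{pointwise} by $\phi^{n-1}$ and integrate over the closed manifold $\Sigma$. The divergence term drops out, and Lemma \ref{lem:Q} gives \eqref{deficit}. Since $\dot\phi>0$, inequality \eqref{main} follows. Equality in \eqref{main} forces $c\equiv1$, so $Z\equiv0$ and $q$ is constant on $\Sigma$. The converse is part of Lemma \ref{lem:Q}.
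\end{proof}

\section{Three and higher dimensional case}\label{sec:3}

In this section $n\geq3$ is arbitrary and no symmetry is assumed.

\begin{proof}[Proof of Theorem \ref{thm:1}]
The metric $\tilde g=\phi^4g'$ corresponds to $\psi=2\log\phi$. By \eqref{conf} and \eqref{ode}, the assumption $\tilde h\geq0$ means
\[
h'\geq-2c\dot\phi\,\gamma'.
\]
Taking the trace over $Z^\perp$ gives $\sigma\geq-2(n-2)c\dot\phi$. Hence \eqref{hyp} holds, and Lemma \ref{lem:key} applies.
\end{proof}

\section{Four dimensional case with symmetry in $\xi$}\label{sec:4}

We now take $n=4$ and assume that $v$ does not depend on $\xi$.

\begin{proof}[Proof of Theorem \ref{thm:2}]
The metric $\bar g=\phi^6\Psi^2g'$ corresponds to $\psi=3\log\phi+\log\Psi$. By \eqref{conf} and \eqref{ode}, the assumption $\bar h\geq0$ means
\[
h'\geq-c(3\dot\phi+k)\gamma'.
\]
By symmetry, $E$ is tangent to $\Sigma$ and orthogonal to $Z$, and \eqref{conn} gives
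\[
h'(E,E)=-\langle\nabla'_EE,\nu'\rangle=kc.
\]
At a point where $Z\neq0$, complete $E$ to an orthonormal basis $E,Y$ of $Z^\perp$. Then
\[
\sigma=h'(E,E)+h'(Y,Y)\geq kc-c(3\dot\phi+k)=-3c\dot\phi.
\]
Hence \eqref{hyp} holds, and Lemma \ref{lem:key} applies.
\end{proof}

\appendix
\section{Connection and second fundamental form}\label{app}

The only non-zero Christoffel symbols of $g'$ are
\[
\Gamma^\xi_{q\xi}=\Gamma^\xi_{\xi q}=k,\qquad\Gamma^q_{\xi\xi}=-k\Psi^2,
\]
which gives \eqref{conn}. For $\check g=e^{2\psi(q)}g'$, the unit normal of $\Sigma$ is $\check\nu=e^{-\psi}\nu'$ and the Levi-Civita connection is
\[
\check\nabla_YW=\nabla'_YW+Y(\psi)W+W(\psi)Y-\langle Y,W\rangle\frac{d\psi}{dq}\,\partial_q.
\]
For $Y,W$ tangent to $\Sigma$, inserting this in $\check h(Y,W)=-\check g(\check\nabla_YW,\check\nu)$ gives \eqref{conf}.

\end{document}
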